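\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\locll}{\overset{\mathrm{loc}}{\ll}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Separating times for Fleming--Viot processes with mutation, recombination and selection}
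\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fleming--Viot process describes the genetic composition of a population with any number of types, and it contains the multi-allele Wright--Fisher diffusion as a special case. To base inference on its sample path, one must know for how long the laws under two parametrisations stay equivalent. This separating time was found by Jenkins (2024) for two alleles, with an upper bound for more. We determine it for any two Fleming--Viot processes on a compact type space with bounded, possibly parent-dependent, mutation, with recombination, and with bounded selection, started from any state. The laws separate in finite time exactly when the difference of the drifts first fails to be absolutely continuous with respect to the current state of the population. For parent-independent mutation, and for finitely many types with arbitrary Lipschitz drifts, we also decide explicitly whether they separate at infinity. Examples show that the formula can fail for unbounded mutation operators and for drifts that are only H\"older continuous.
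\end{abstract}

\section{Introduction}
Let $E$ be a compact metric space of genetic types, and let $\cP(E)$ be the set of its Borel probability measures, with the weak topology. A \emph{Fleming--Viot process with drift $b$} is a continuous $\cP(E)$-valued process $(\mu_t:\:t\geq0)$ such that, for each $g\in C(E)$,
\begin{equation}\label{eq:MP}
M_t(g)=\langle g,\mu_t\rangle-\langle g,\mu_0\rangle-\frac12\int_0^t\langle g,b(\mu_u)\rangle\dd u
\end{equation}
is a martingale with quadratic variation $[M(g)]_t=\int_0^t\Var_{\mu_u}(g)\dd u$. Here $\langle g,\mu\rangle=\int g\dd\mu$, and $b(\mu)$ is a finite signed measure of total mass zero which records the effects of mutation, recombination and selection. When $E$ is finite this is the Wright--Fisher diffusion on a simplex. See \citet{EK93} for a survey.

Suppose that two drifts $b_0$ and $b_1$ are proposed for an observed path, with corresponding laws $\bP_0$ and $\bP_1$. While the laws are equivalent they can be compared through a likelihood ratio, and once they are singular the data distinguish them without error. The change happens at the \emph{separating time} $S$ of \citet{CU06}. Our goal is to find $S$.

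\citet{Daw78} showed that a bounded change in selection never causes separation in finite time. For two alleles, \citet[Thm.~3.4]{Jen24} computed $S$ when the mutation rates may also differ, using the theory of \citet{CrU26} for one-dimensional diffusions. That theory rests on scale functions and speed measures. For more types, \citet[Thm.~4.1]{Jen24} projected onto a set of types to get an upper bound on $S$ in the neutral model with parent-independent mutation, and left the exact answer open. For a two-locus model, \citet{GJ23} showed that the observed information for the recombination rate explodes with positive probability when the rates are small. In finite dimensions there are also general criteria for absolute continuity, or for the martingale property of the associated stochastic exponential; see \citet{CFY05}, \citet{CG18}, \citet{Cri21} and, most recently, \citet{BX26}.

We show that in every dimension, finite or infinite, the answer has one form. Put $\Delta=b_1-b_0$ and
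\begin{equation}\label{eq:tau}
\tau=\inf\{t\geq0:\:\Delta(\mu_t)\not\ll\mu_t\}.
\end{equation}
In words, $\tau$ is the first time at which some set of types is absent from the population while the two models disagree about the rate at which it is being created. Theorem~\ref{thm:main} states that $S$ is finite if and only if $\tau$ is, and that they are then equal. It allows parent-dependent mutation, recombination, frequency-dependent selection, and any initial state.

The inequality $S\leq\tau$ is to be expected, although for uncountable $E$ the set of types responsible is itself random. The main difficulty is to show that nothing causes separation earlier. Consider three alleles with mutations $1\leftrightarrow2\leftrightarrow3$, and two models which differ only in the rate from $3$ to $2$. The Girsanov exponent then contains $\int\mu_t(\{3\})^2/\mu_t(\{2\})\dd t$. The path can return infinitely often to the corner where numerator and denominator both vanish, and neither is a one-dimensional diffusion. The theorem says that these visits are harmless: the laws remain equivalent until allele $2$ is absent while allele $3$ is present.

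The proof has two main ingredients. The first concerns sets of types that are created at a rate below the Feller threshold. If such a set contributes too much to the Girsanov exponent, then with high probability it dies out before the disagreement between the models can disappear. We measure ``too much'' against a finite measure, so that the resulting bounds can be summed over arbitrarily fine partitions of $E$. The second ingredient is a boundary estimate at the threshold itself, which deals with the finitely many types that remain.

Section~\ref{sec:prelim} sets out the model and an integral test for separation. Section~\ref{sec:main} states and proves the main theorem, using boundary estimates established in Section~\ref{sec:boundary}. Section~\ref{sec:explicit} treats parent-independent mutation (Table~\ref{tab:S}) and finite type spaces in detail. Finally, Section~\ref{sec:sharp} shows that the natural extension to all mutation operators is false.

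\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Separating times}
We work on $\Omega=C([0,\infty),\cP(E))$ with coordinate process $(\mu_t)$, right-continuous canonical filtration $(\cF_t)$, and $\cF_\infty=\bigvee_t\cF_t$. The restriction of $\bP$ to $\cF_T$ is written $\bP^T$. Adjoin to $[0,\infty]$ a point $\delta>\infty$. A \emph{separating time} for $\bP_0$ and $\bP_1$ is a map $S:\Omega\to[0,\infty]\cup\{\delta\}$ with $\{S\leq t\}\in\cF_t$ for all $t\in[0,\infty]$, such that for every stopping time $T$,
\[
\bP_0^T\sim\bP_1^T\text{ on }\{T<S\},\qquad \bP_0^T\perp\bP_1^T\text{ on }\{T\geq S\}.
\]
It exists and is unique up to sets that are null for both laws \citep[Thm.~2.1]{CU06}. By Lemma~2.1 of the same paper:
\begin{itemize}
\item $\bP_1\ll\bP_0$ if and only if $\bP_1(S=\delta)=1$;
\item $\bP_1\locll\bP_0$, meaning $\bP_1^T\ll\bP_0^T$ for all finite $T$, if and only if $\bP_1(S\geq\infty)=1$;
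\item $\bP_1\perp\bP_0$ if and only if $\bP_1(S\leq\infty)=1$.
\end{itemize}
We use the conventions $\inf\emptyset=\infty$, $0/0=0$, and $x/0=\infty$ for $x>0$. The letter $C$ denotes a finite constant whose value may change.

\subsection{The model}
A drift is \emph{admissible} if it has the form
\begin{equation}\label{eq:drift}
b(\mu)=a(\mu)+\big[s(\mu,\cdot)-\langle s(\mu,\cdot),\mu\rangle\big]\mu,
\end{equation}
where the fitness $s:\cP(E)\times E\to\mathbb{R}$ is bounded and Borel, and $a$ is of one of two kinds.
\begin{enumerate}[(A)]
\item \emph{Mutation and recombination.} For some $\rho\geq0$,
\[
a(\mu)=\int\big[q(x,\cdot)-q(x,E)\delta_x\big]\mu(\dd x)+\rho\left[\iint r(x,y,\cdot)\mu(\dd x)\mu(\dd y)-\mu\right].
\]
Here $q(x,\cdot)$ is a finite measure and $r(x,y,\cdot)$ is a probability measure, each weakly continuous in its arguments.
\item \emph{Finitely many types.} The set $E$ is finite, $a$ is Lipschitz, $a(\mu)(E)=0$, and $a(\mu)(\{y\})\geq0$ whenever $\mu(\{y\})=0$.
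\end{enumerate}
For finite $E$, (A) is a special case of (B), so two admissible drifts can always be taken to be of the same kind. The model of \citet[Thm.~3.4]{Jen24} is the case $|E|=2$ with $\rho=0$ and $q(x,\cdot)$ independent of $x$.

When $s=0$ the martingale problem \eqref{eq:MP} is well posed. For (A) see \citet[Sec.~3]{EK93}, where any Feller generator is allowed as the mutation operator. For (B) see \citet[Thm.~8.2.8]{EK86}, which also gives the Feller property. Dawson's Girsanov theorem \citep{Daw78,EK93} extends well-posedness to bounded $s$. It shows that the laws with and without selection are equivalent on each $\cF_t$, $t<\infty$, the density being the stochastic exponential of a martingale with quadratic variation at most $Ct$. Well-posedness implies the strong Markov property \citep[Sec.~4.4]{EK86}.

By Doob's inequality and a monotone class argument, \eqref{eq:MP} extends to bounded Borel $g$, with $M(g)$ a.s.\ continuous. Hence for any Borel set $B$ the frequency $X_t=\mu_t(B)$ satisfies
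\begin{equation}\label{eq:X}
\dd X_t=\tfrac12\beta_t\dd t+\dd M_t,\qquad \dd[M]_t=X_t(1-X_t)\dd t,
\end{equation}
with $\beta_t=b(\mu_t)(B)$. In this normalisation the Feller threshold for reaching $0$ is $\beta=1$.

From now on $b_0$ and $b_1$ are admissible. We write $\bP_{i,\mu}$ for the law with drift $b_i$ started from $\mu$, and $\bP_i=\bP_{i,\mu_0}$ for a fixed $\mu_0\in\cP(E)$.

\subsection{Radon--Nikodym derivative}
Fix nested finite Borel partitions $\cQ_m$ of $E$ with mesh tending to zero. Let $\cA_m$ be the algebra generated by $\cQ_m$. The countable algebra $\cA=\bigcup_m\cA_m$ generates the Borel sets. Define
\begin{equation}\label{eq:h}
h(\mu)=\sup_m\sum_{B\in\cQ_m}\frac{\Delta(\mu)(B)^2}{\mu(B)}
=\begin{cases}\displaystyle\int\left(\frac{\dd\Delta(\mu)}{\dd\mu}\right)^2\dd\mu,&\Delta(\mu)\ll\mu,\\[8pt] \infty,&\text{otherwise}.\end{cases}
\end{equation}
The two expressions agree by martingale convergence. By the Cauchy--Schwarz inequality, such sums increase when the partition is refined, and $h(\mu)\geq\Delta(\mu)(B)^2/\mu(B)$ for every Borel set $B$. Put
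\[
H_t=\int_0^th(\mu_u)\dd u,\qquad \zeta=\inf\{t\geq0:\:H_t=\infty\}.
\]
On $[0,\zeta)$ let $N$ be the stochastic integral of $\dd\Delta(\mu_t)/\dd\mu_t$ against the $\bP_0$-martingale $M$ in \eqref{eq:MP}, as constructed in Appendix~\ref{app:test}, and let
\[
Z_t=\exp\left(\tfrac12N_t-\tfrac18H_t\right)\bI_{\{t<\zeta\}}.
\]

\begin{proposition}\label{prop:test}
Almost surely under $\bP_0$ and $\bP_1$: $S=\zeta$ if $H_\infty=\infty$, and $S=\delta$ if $H_\infty<\infty$. Moreover, for finite $T$ and $A\in\cF_T$,
\begin{equation}\label{eq:RND}
\bP_1(A\cap\{T<\zeta\})=\bE_0[Z_T\bI_A].
\end{equation}
\end{proposition}

Integral tests of this kind are classical \citep[Chs.~III--IV]{JS03}, and for finite $E$ the functional $H$ corresponds to the observed information of \citet{GJ23}. Appendix~\ref{app:test} adapts the usual argument to our setting. The test does not say when $H$ explodes, and that is the question we turn to now.

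\section{Separating time of the Fleming--Viot process}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $b_0$ and $b_1$ be admissible drifts, let $\mu_0\in\cP(E)$, and let $\tau$ be given by \eqref{eq:tau}. Then, almost surely under both $\bP_0$ and $\bP_1$, we have $\zeta=\tau$ and
\begin{equation}\label{eq:S}
S=\begin{cases}
\tau,&\tau<\infty,\\
\infty,&\tau=\infty\text{ and }H_\infty=\infty,\\
\delta,&\tau=\infty\text{ and }H_\infty<\infty.
\end{cases}
\end{equation}
In particular, $\bP_1\locll\bP_0$ if and only if $\bP_1(\tau=\infty)=1$. In that case $Z$ is the density process, and it is a uniformly integrable $\bP_0$-martingale if and only if $\bP_1(H_\infty<\infty)=1$.
\end{theorem}

\begin{remark}
For finite $E$, $\tau$ is the first time that $\mu_t(\{y\})=0$ and $b_0(\mu_t)(\{y\})\neq b_1(\mu_t)(\{y\})$ for some $y$. For example, take a two-locus model and let only the recombination rate differ. If $x_{jk}$ is the frequency of haplotype $(j,k)$, then the corresponding entry of $\Delta$ is $(\rho_1-\rho_0)(x_{j\cdot}x_{\cdot k}-x_{jk})$. So the laws separate when some haplotype is first absent while both of its alleles are present. This identifies the explosion time studied by \citet{GJ23}, for all parameter values and initial states.
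\end{remark}

\begin{remark}
In this generality the choice between $\infty$ and $\delta$ is left as an integral test. Theorems~\ref{thm:PIM} and~\ref{thm:finite} evaluate it for two large classes of models.
\end{remark}

The proof uses two lemmas. The first controls the fluctuations of the drifts, uniformly over sets of types.

\begin{lemma}\label{lem:reg}
Suppose that neither drift has a selection term, and let $c(\mu)$ denote any of $\mu$, $b_0(\mu)$, $b_1(\mu)$, $\Delta(\mu)$. There are a constant $C$ and measures $w(\mu)$, depending measurably on $\mu$, with $\mu\leq w(\mu)$ and $w(\mu)(E)\leq C$, such that the following hold under every $\bP_{i,\mu}$.
\begin{enumerate}[(a)]
\item For each Borel set $B$, the processes $c(\mu_t)(B)$ and $w(\mu_t)(B)$ are a.s.\ continuous.
\item For each Borel set $B$ and $t\leq1$,
\[
\bE_{i,\mu}\sup_{u\leq t}|c(\mu_u)(B)-c(\mu)(B)|^2\leq Ct\,\big(w(\mu)(B)+t\big).
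\]
\item Almost surely, for each $T<\infty$ there is a random $L<\infty$ such that
\[
|c(\mu_t)(\{y\})-c(\mu_u)(\{y\})|\leq L|t-u|^{1/5}\qquad\text{for all }y\in E\text{ and }t,u\leq T.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:reg}.
\end{proof}

The second describes a single frequency near zero. No Markov property is assumed.

\begin{lemma}\label{lem:boundary}
Let $X$ be a continuous $[0,1]$-valued process satisfying \eqref{eq:X}, with $X_0=x$ and with $\beta$ bounded, continuous and adapted. Let $T_0=\inf\{t\geq0:\:X_t=0\}$.
\begin{enumerate}[(a)]
\item If $x=0$ then, a.s., $\int_0^tX_u^{-1}\dd u=\infty$ for all $t>0$.
\item If $\eta\in(0,1)$, $p=\eta/8$, $K\geq1$ and $0<Kx\leq\eta/4$, then
\[
\bP(T_0>Kx)\leq3p^{-2}K^{-p}+\bP\Big(\sup_{t\leq Kx}\beta_t>1-\eta/2\Big).
\]
\end{enumerate}
Suppose also that the paths of $\beta$ are a.s.\ H\"older continuous of order $\alpha\in(0,1)$ on compact intervals.
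\begin{enumerate}[(a),resume]
\item Almost surely, $X_t>0$ at every time $t>0$ for which $\beta_t\geq1$.
\item If $\beta_0\geq1$ and $\gamma>0$ then, a.s., $t^\gamma/X_t$ is integrable on a neighbourhood of $t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{sec:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:test} it is enough to prove that $\tau=\zeta$ a.s.\ under each law. The final assertions then follow from \eqref{eq:RND}, since a density process is uniformly integrable exactly when $\bP_1\ll\bP_0$.

The selection terms change $\Delta(\mu)$ by a measure whose density with respect to $\mu$ is uniformly bounded. They therefore affect neither $\tau$ nor $\zeta$. By the d\'ebut theorem, $\{\tau\wedge t=\zeta\wedge t\}$ lies in the universal completion of $\cF_t$. So by Dawson's local equivalence we may assume that there is no selection.

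Fix $i\in\{0,1\}$ and work under $\bP=\bP_i$. For a Borel set $B$ write
\[
X^B_t=\mu_t(B),\qquad\beta^B_t=b_i(\mu_t)(B),\qquad f^B_t=\Delta(\mu_t)(B),\qquad w^B_t=w(\mu_t)(B),
\]
with superscript $y$ when $B=\{y\}$. Define
\[
\theta_B=\inf\{t\geq0:\:X^B_t=0,\ f^B_t\neq0\},\qquad\theta=\inf_{B\in\cA}\theta_B.
\]

\medskip\noindent\emph{Step 1: for each fixed $B$, $\tau\vee\zeta\leq\theta_B$ a.s.}
Clearly $\tau\leq\theta_B$. Let $U_k$ be the first time at which $X^B=0$ and $|f^B|\geq1/k$, so that $U_k\downarrow\theta_B$. If $U_k<\infty$ then $f^B$ is bounded away from zero for a short while after $U_k$. Since $h(\mu_t)\geq(f^B_t)^2/X^B_t$, the strong Markov property and Lemma~\ref{lem:boundary}(a) give $\zeta\leq U_k$. Let $k\to\infty$.

It follows that $\tau\vee\zeta\leq\theta$. It also follows that if $\Delta(\mu_0)\not\ll\mu_0$ then $\tau=\zeta=0$, because $\theta_B=0$ for some deterministic $B$. For the rest of the proof assume $\Delta(\mu_0)\ll\mu_0$.

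\medskip\noindent\emph{Step 2: a large contribution to $h$ forces $\theta_B$ to be small.}
Fix $\eta\in(0,1)$. We claim that there are numbers $\eps_n\to0$, not depending on $\mu$ or $B$, such that
\begin{equation}\label{eq:bad}
b_i(\mu)(B)\leq1-\eta\quad\text{and}\quad\Delta(\mu)(B)^2>n\,\mu(B)\,w(\mu)(B)
\end{equation}
together imply $\bP_{i,\mu}(\theta_B>\eps_n)\leq\eps_n$.

Write $x=\mu(B)$, $f=\Delta(\mu)(B)$ and $w=w(\mu)(B)$. If $x=0$ then $\theta_B=0$. Otherwise take $K=n^{1/4}$. Since $x^2\leq xw<f^2/n$ and $|f|\leq C$,
\[
Kx\leq Cn^{-1/4},\qquad Kx(w+Kx)\leq2K^2xw\leq2f^2n^{-1/2}.
\]
For large $n$, Lemma~\ref{lem:reg}(b) and Chebyshev's inequality now give
\[
\bP_{i,\mu}\Big(\sup_{t\leq Kx}|f^B_t-f|\geq|f|\Big)\leq Cn^{-1/2},\qquad
\bP_{i,\mu}\Big(\sup_{t\leq Kx}\beta^B_t>1-\eta/2\Big)\leq C\eta^{-2}n^{-1/2}.
\]
Combine these with Lemma~\ref{lem:boundary}(b). Outside an event whose probability tends to zero uniformly in $\mu$ and $B$, the process $X^B$ hits zero by time $Kx$ while $f^B$ does not. This proves the claim.

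\medskip\noindent\emph{Step 3: a lower bound for $h$-large times.}
Let $\sigma_{\eta,n,m}$ be the first time at which some $B\in\cA_m$ satisfies
\[
\beta^B_t\leq1-\eta\quad\text{and}\quad(f^B_t)^2\geq nX^B_tw^B_t+1/m.
\]
These times decrease in $m$ and increase in $n$. Put
\[
\sigma_{\eta,n}=\inf_m\sigma_{\eta,n,m},\qquad\sigma_\eta=\sup_n\sigma_{\eta,n},\qquad\sigma=\inf_{\eta\in(0,1)\cap\mathbb{Q}}\sigma_\eta.
\]
If $\sigma_{\eta,n,m}$ is finite then, by continuity, \eqref{eq:bad} holds at that time for one of the finitely many sets in $\cA_m$. Step~2 and the strong Markov property give $\bP(\theta>\sigma_{\eta,n,m}+\eps_n)\leq\eps_n$. Applying Fatou's lemma as $m\to\infty$, and again as $n\to\infty$, we get $\bP(\theta>\sigma_\eta)=0$. Therefore
\begin{equation}\label{eq:upper}
\tau\vee\zeta\leq\theta\leq\sigma\qquad\text{a.s.}
\end{equation}
It remains to prove that $\sigma\leq\tau\wedge\zeta$.

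\medskip\noindent\emph{Step 4: before $\sigma$, only finitely many types matter.}
Let $Y^\eta_t=\{y\in E:\:\beta^y_t\geq1-\eta\}$, a finite set. We claim that
\begin{equation}\label{eq:hbound}
h(\mu_t)\leq Cn+\sum_{y\in Y^\eta_t}\frac{(f^y_t)^2}{X^y_t}\qquad\text{for all }t<\sigma_{\eta,n}.
\end{equation}
Fix such a $t$. Every $B\in\cA$ with $\beta^B_t\leq1-\eta$ satisfies
\begin{equation}\label{eq:light}
(f^B_t)^2\leq nX^B_tw^B_t.
\end{equation}
Any Borel set can be approximated by sets in $\cA$ with respect to the finite measure $w(\mu_t)+|b_0(\mu_t)|+|b_1(\mu_t)|$. Hence \eqref{eq:light} holds for every Borel set $B$ with $\beta^B_t<1-\eta$.

Let $\lambda$ be the positive part of $b_i(\mu_t)$, restricted to $E\setminus Y^\eta_t$. Every point has $\lambda$-mass less than $1-\eta$, and so has a neighbourhood of $\lambda$-mass less than $1-\eta$. By compactness, $E\setminus Y^\eta_t$ splits into finitely many Borel sets of $\lambda$-mass less than $1-\eta$. All their Borel subsets satisfy \eqref{eq:light}. Refine $\cQ_m$ by these sets and by the singletons of $Y^\eta_t$. The cells outside $Y^\eta_t$ then contribute at most $n\sum_Bw^B_t\leq Cn$ to the sum in \eqref{eq:h}, which proves \eqref{eq:hbound}.

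\medskip\noindent\emph{Step 5: almost surely, for all $y\in E$ and $t>0$,}
\begin{equation}\label{eq:polar}
\beta^y_t\geq1\quad\Longrightarrow\quad X^y_t>0.
\end{equation}
By Lemma~\ref{lem:reg}(c), if $\beta^y_t\geq1$ then $y$ is an atom of $b_i(\mu_v)$ for some rational $v\in[0,t)$. For each $v$ there are countably many such atoms, and they can be listed measurably as functions of $\mu_v$. Apply the Markov property at $v$ and Lemma~\ref{lem:boundary}(c) to each of them. The H\"older hypothesis is again supplied by Lemma~\ref{lem:reg}(c).

\medskip\noindent\emph{Step 6: conclusion.}
Fix a path outside the null sets above, and a time $t_0<\sigma$. Let $Y=\{y:\:\beta^y_{t_0}\geq1\}$. Only finitely many $y$ have $\beta^y_{t_0}\geq1/2$, so there is a rational $\eta>0$ with $\beta^y_{t_0}<1-2\eta$ for all $y\notin Y$. Choose $n$ with $t_0<\sigma_{\eta,n}$. Lemma~\ref{lem:reg}(c) gives $Y^\eta_t\subseteq Y$ for $t$ near $t_0$, and so by \eqref{eq:hbound},
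\begin{equation}\label{eq:local}
h(\mu_t)\leq Cn+\sum_{y\in Y}\frac{(f^y_t)^2}{X^y_t}\qquad\text{for $t$ near $t_0$.}
\end{equation}
If $t_0>0$ then \eqref{eq:polar} shows that the right-hand side is bounded near $t_0$. In particular $\Delta(\mu_{t_0})\ll\mu_{t_0}$.

If $t_0=0$ then $Y$ is deterministic. Since $\Delta(\mu_0)\ll\mu_0$, each $y\in Y$ has $X^y_0>0$ or $f^y_0=0$. In the first case its term in \eqref{eq:local} is bounded near $0$. In the second case $(f^y_t)^2\leq L^2t^{2/5}$, and the term is a.s.\ integrable near $0$ by Lemma~\ref{lem:boundary}(d).

Thus $h(\mu_t)$ is integrable on compact subsets of $[0,\sigma)$, and $\Delta(\mu_t)\ll\mu_t$ throughout $[0,\sigma)$. So $\sigma\leq\tau\wedge\zeta$, and \eqref{eq:upper} gives $\tau=\zeta$.
\end{proof}

\section{Behaviour at the boundary}\label{sec:boundary}
This section proves Lemma~\ref{lem:boundary}. Parts (a) and (b) use the logarithmic and power test functions familiar from the squared Bessel process \citep[Ch.~XI]{RY99}; see \citet[Thm.~5.7]{FL16} for related attainment criteria for polynomial diffusions. Parts (c) and (d) need more care, because $\beta$ may cross the threshold infinitely often near the time in question.

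\subsection{Leaving and reaching zero}
\begin{proof}[Proof of Lemma~\ref{lem:boundary}(a)]
Let $R=1\wedge\inf\{t:\:\int_0^tX_u^{-1}\dd u>1\}$. For $\eps>0$, It\^o's formula gives
\[
\bE\log(1+X_{t\wedge R}/\eps)\leq\frac12\bE\int_0^{R}\frac{|\beta_u|}{X_u+\eps}\dd u\leq C.
\]
Letting $\eps\downarrow0$ shows that $X$ vanishes on $[0,R]$. Since $\int_0^RX_u^{-1}\dd u\leq1$, this forces $R=0$. The integral is therefore larger than $1$ on every interval $[0,t]$, and so it is infinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}(b)]
Let $U=\inf\{t:\:X_t\in\{0,Kx\}\text{ or }\beta_t>1-\eta/2\}$. Before $U$ the drift of $X^p$ is
\[
\frac p2X^{p-1}\big[\beta-(1-p)(1-X)\big]\leq\frac p2X^{p-1}\left[-\frac\eta2+\frac\eta8+\frac\eta4\right]\leq-\frac{p^2}2(Kx)^{p-1}.
\]
By localisation and Fatou's lemma, $\bE X_U^p+\frac12p^2(Kx)^{p-1}\bE U\leq x^p$. Hence $\bP(X_U=Kx)\leq K^{-p}$ and $\bP(U\geq Kx)\leq2p^{-2}K^{-p}$. Outside these two events, either $T_0<Kx$ or $\beta$ exceeds $1-\eta/2$ before time $Kx$.
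\end{proof}

\subsection{Drift at the threshold}
Let $0<\eps\leq p<1$, and let $U\leq V$ be bounded stopping times with $\beta\geq1-\eps$ on $[U,V)$. For $z>0$, the drift of $(X+z)^p$ on this interval is at least $\frac12p(p-\eps)(X+z)^{p-1}$. Letting $z\downarrow0$, we find that
\begin{equation}\label{eq:sub}
X^p\text{ is a submartingale on }[U,V],\qquad\text{and}\qquad\bE\int_U^VX_t^{p-1}\dd t\leq\frac2{p(p-\eps)}\quad\text{if }p>\eps.
\end{equation}

We next localise the H\"older constant. For rational $v\geq0$ and $L\in\bN$, let
\[
R=(v+1)\wedge\inf\big\{t\geq v:\:\beta_t<1-\alpha/8,\text{ or }|\beta_t-\beta_u|>L(t-u)^\alpha\text{ for some }u\in[v,t]\big\}.
\]
Every $t>0$ with $\beta_t\geq1$ lies in $(v,R)$ for some $v$ and $L$. If $\beta_0\geq1$, then $R>0$ for $v=0$ and some $L$. It therefore suffices to fix $v$ and $L$ and to work up to time $R$. By a shift of time we take $v=0$; the value of $X_0$ plays no role below. From \eqref{eq:sub},
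\begin{equation}\label{eq:occ}
\bE\int_0^RX_t^{p-1}\dd t<\infty\qquad\text{for }\alpha/8<p<1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}(c)]
Put $p=\alpha/4$. Take $\ell\in(0,1)$ so small that $\eps=L\ell^\alpha<1$, and put $z=\ell^{1-p}$. For $u\in[0,1]$ define
\[
V=(u+\ell)\wedge\inf\{t\geq u:\:\beta_t<1-\eps\},\qquad G_u=\{u<R,\ X_t=0\text{ for some }t\in[u,V]\}.
\]
We bound $\bP(G_u)$ according to whether $X$ visits $[z,1]$ between time $u$ and its next zero.

If it does not, then $X_u<z$. Since $X^\eps$ is a submartingale on $[u,V]$, the conditional probability of this case given $\cF_u$ is at most
\[
1-(X_u/z)^\eps\leq\eps\log(z/X_u)\leq2\eps(z/X_u)^{1-p}.
\]
For the other case, note that $\beta\geq0$ on $[u,V)$. It\^o's formula then shows that $\exp\{-2X_t/(u+2\ell-t)\}$ is a supermartingale on $[u,V]$. It is at most $e^{-z/\ell}$ when $X_t\geq z$, and equals $1$ when $X_t=0$. So this case has probability at most $e^{-z/\ell}$. Integrating over $u$ and using \eqref{eq:occ},
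\[
\int_0^1\bP(G_u)\dd u\leq C\ell^{\alpha+(1-p)^2}+\exp(-\ell^{-p})\leq C\ell^{1+\alpha/2},
\]
where $C$ does not depend on $\ell$.

Now suppose that $X_t=0$ and $\beta_t\geq1$ for some $t\in[\ell,R)$. Then $\beta\geq1-\eps$ on $[t-\ell,t]$, and so $G_u$ occurs for every $u\in[t-\ell,t]$. By Fubini's theorem, the probability that such a $t$ exists is at most $C\ell^{\alpha/2}$. Let $\ell\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}(d)]
Here $\beta_t\geq1-Lt^\alpha$ for $t<R$. Put $t_k=2^{-k}$ and $p_k=k^{-3}$, and consider only $k\geq2$ so large that $Lt_{k-1}^\alpha\leq p_k/2$. By \eqref{eq:occ} with $p=1/2$, there is a deterministic $u_k\in[t_{k+1},t_k]$ with $\bE[X_{u_k}^{-1/2};u_k<R]\leq C2^k$. Jensen's inequality gives $\bE[\log(1/X_{u_k});u_k<R]\leq Ck$.

By \eqref{eq:sub}, on $\{u_k<R\}$ the process $1-X^{p_k}$ is a non-negative supermartingale on $[u_k,t_{k-1}\wedge R]$. Hence
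\[
\bP\Big(u_k<R,\ \inf_{[u_k,\,t_{k-1}\wedge R]}X^{p_k}\leq\tfrac12\Big)\leq2p_k\bE[\log(1/X_{u_k});u_k<R]\leq Ck^{-2}.
\]
By the Borel--Cantelli lemma, a.s.\ on $\{R>0\}$ we have $X^{-1}\leq2X^{p_k-1}$ on $[t_k,t_{k-1}]$ for all large $k$. Finally, \eqref{eq:sub} with $\eps=p_k/2$ gives
\[
\bE\sum_kt_{k-1}^\gamma\int_0^{t_{k-1}\wedge R}X_t^{p_k-1}\dd t\leq\sum_k4k^6t_{k-1}^\gamma<\infty.\qedhere
\]
\end{proof}

\section{Explicit separating times}\label{sec:explicit}
\subsection{Parent-independent mutation}
Take (A) with $\rho=0$ and $q_i(x,\cdot)=\nu_i$, and allow any bounded fitness functions. The neutral case is the setting of \citet[Sec.~4]{Jen24}. Let
\[
D=\{y:\:\nu_0(\{y\})\neq\nu_1(\{y\})\},\qquad T_D=\inf\{t\geq0:\:\mu_t(\{y\})=0\text{ for some }y\in D\},
\]
and let $\overline T_D$ equal $T_D$ when this is finite, and $\delta$ otherwise. If $\nu_1\neq0$, let $\Pi$ be the law of the Dirichlet process with parameter measure $\nu_1$.

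\begin{theorem}\label{thm:PIM}
Under $\bP_1$, the separating time is a.s.\ as shown in Table~\ref{tab:S}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{\label{tab:S}The separating time under $\bP_1$ for parent-independent mutation and bounded selection.}
\medskip
\begin{tabular}{rclc}
\hline
Case & Is $\nu_1-\nu_0$ concentrated on & Further conditions & $S$\\
& finitely many atoms of $\mu_0$? & &\\
\hline
{\sc (i)} & no & none & $0$\\
{\sc (ii)} & yes & $\nu_1=0$ & $\overline T_D$\\
{\sc (iii)} & yes & $\nu_1\neq0$, $\Pi(b_0\neq b_1)=0$ & $\overline T_D$\\
{\sc (iv)} & yes & $\nu_1\neq0$, $\Pi(b_0\neq b_1)>0$ & $T_D$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
Let $\widetilde\bP_\mu$ be the neutral law with mutation measure $\nu_1$, started from $\mu$. The measure $\Delta(\mu)$ differs from $\nu_1-\nu_0$ by a measure with a bounded density with respect to $\mu$. So $\tau$ is the first time that $\nu_1-\nu_0\not\ll\mu_t$.

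If $\nu_1-\nu_0$ is concentrated on a finite set then $\tau=T_D$, which is zero if some point of $D$ is not an atom of $\mu_0$. If it is not, there are disjoint Borel sets $B_1,B_2,\dots$ with $\nu_1(B_k)\neq\nu_0(B_k)$. Then $x_k=\mu_0(B_k)\to0$, and in the neutral model $\beta^{B_k}\leq\nu_1(B_k)\to0$. Apply Lemma~\ref{lem:boundary}(b) with $\eta=1/2$ and $K=x_k^{-1/2}$, the case $x_k=0$ being trivial. The time at which $\mu_t(B_k)$ hits zero tends to $0$ in $\widetilde\bP_{\mu_0}$-probability. Hence $\tau=0$ a.s.\ under $\widetilde\bP_{\mu_0}$, and by local equivalence under $\bP_1$. This proves {\sc (i)}.

In the other cases it remains to decide whether $H_\infty$ is finite on $\{\tau=\infty\}$. The Girsanov density for selection and the Cauchy--Schwarz inequality give a constant $c>0$ with
\begin{equation}\label{eq:compare}
\bP_{1,\mu}(A)\geq c\,\widetilde\bP_\mu(A)^2\qquad\text{for all }\mu\text{ and all }A\in\cF_2.
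\end{equation}
We also use two consequences of the transition function of \citet{EG93}, each valid for some $d>0$ and all $\mu$. If $\nu_1=0$, then $\mu_1$ is a point mass with $\widetilde\bP_\mu$-probability at least $d$. If $\nu_1\neq0$, then $\Pi$ is stationary for the neutral model and $\widetilde\bP_\mu(\mu_1\in\cdot)\geq d\,\Pi$.

{\sc (ii)} Point masses are absorbing, so by \eqref{eq:compare} and the Markov property the path is eventually constant at some $\delta_y$. On $\{\tau=\infty\}$ the measure $\Delta(\delta_y)$ is a multiple of $\delta_y$ with total mass zero, so it vanishes. Since $\zeta=\tau=\infty$, we get $H_\infty<\infty$.

{\sc (iii)} By stationarity, the set $G=\{\mu:\:\widetilde\bP_\mu(H_\infty=0)=1\}$ has $\Pi(G)=1$. By \eqref{eq:compare}, $\mu_k\in G$ for some integer $k$, $\bP_1$-a.s. By local equivalence, $h(\mu_t)=0$ for almost every $t$ after that. Again $H_\infty<\infty$ on $\{\tau=\infty\}$.

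{\sc (iv)} Here $\Pi(h>0)>0$, so $\int\widetilde\bP_\mu(H_1>\eps)\Pi(\dd\mu)>0$ for some $\eps>0$. By \eqref{eq:compare}, $\inf_\mu\bP_{1,\mu}(H_2>\eps)>0$. The Markov property and the conditional Borel--Cantelli lemma give $H_\infty=\infty$ a.s.
\end{proof}

\begin{remark}
For $|E|=2$ this recovers the separating times of \citet[Thm.~3.4]{Jen24}, now with no restriction on the initial state. For infinite $E$, case {\sc (i)} has a statistical reading. Two mutation measures that differ by more than finitely many atoms can be told apart without error from an arbitrarily short piece of the path, whatever bounded selection is acting.
\end{remark}

\subsection{Finitely many types}
Now let $E$ be finite and let $b_0,b_1$ be of kind (B) with $s=0$. Lipschitz selection is covered, since it can be included in $a$. For non-empty $J\subseteq E$, regard $\cP(J)$ as a closed face of the simplex. Let $\cG$ be the union of those faces $\cP(J)$ on which both $b_0=b_1$ and $b_1(\cdot)(E\setminus J)=0$ hold identically.

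\begin{theorem}\label{thm:finite}
Almost surely under both laws, $S=\tau$ if $\tau<\infty$. If $\tau=\infty$, then $S=\delta$ when the path enters $\cG$, and $S=\infty$ when it does not.
\end{theorem}

\begin{proof}
The definition of $\cG$ is symmetric in the two drifts, so we work under $\bP_1$. If $\cP(J)$ is one of the faces defining $\cG$, the Lipschitz property gives $|b_1(\mu)(E\setminus J)|\leq C\mu(E\setminus J)$. By Gronwall's lemma the path never leaves such a face, and $h=0$ there. So $H_\infty<\infty$ if $\tau=\infty$ and the path enters $\cG$.

For the converse, let $\|\cdot\|$ denote total variation, so that $\|\Delta(\mu)\|^2\leq h(\mu)$, and put
\[
\psi(\mu)=\bE_{1,\mu}\int_0^\infty e^{-t}\|\Delta(\mu_t)\|^2\dd t.
\]
This function is continuous by the Feller property. A path started in $\{\psi=0\}$ stays in that set, and $\Delta$ vanishes along it.

We claim that $\{\psi=0\}\subseteq\cG$. Let $\psi(\mu)=0$. Among the zeros of $\psi$ whose support contains that of $\mu$, choose $\mu'$ with maximal support $J$, and start the process from $\mu'$. Until a type in $J$ is lost, the support of $\mu_t$ equals $J$ by maximality. During this time $\Delta(\mu_t)=0$ and, by \eqref{eq:X}, $b_1(\mu_t)(E\setminus J)=0$. In the relative interior of $\cP(J)$ the process is a locally uniformly elliptic diffusion with bounded drift. By the support theorem \citep[Sec.~I.8]{Bas98}, it visits any given non-empty open subset of that interior with positive probability. By continuity the two identities hold on all of $\cP(J)$, and so $\mu\in\cG$.

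On $\{H_\infty<\infty\}$ the uniformly bounded variables $\int_k^\infty e^{k-t}\|\Delta(\mu_t)\|^2\dd t$ tend to zero. By dominated convergence for conditional expectations, $\psi(\mu_k)\to0$ a.s.\ on this event. Compactness then shows that $\cG$ is non-empty and that the distance from $\mu_k$ to $\cG$ tends to zero.

Apply Lemmas~\ref{lem:boundary}(b) and~\ref{lem:reg}(b) to $B=E\setminus J$ for each face $\cP(J)$ defining $\cG$, taking $\eta=1/2$, first $K$ large, and then $x$ small. We find that $\cG$ is hit with probability at least $1/2$ from every state close enough to it. By L\'evy's zero-one law, the path enters $\cG$ a.s.\ on $\{H_\infty<\infty\}$.
\end{proof}

We also obtain a deterministic test for the existence of a likelihood. It is the part of this paper closest to the finite-dimensional criteria cited in the introduction.

\begin{corollary}\label{cor:finite}
Let $E$ be finite and let $\mu_0$ have full support. Then $\bP_1\locll\bP_0$ if and only if, for all $y$ and $\mu$ with $\mu(\{y\})=0$,
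\[
b_1(\mu)(\{y\})\geq1\qquad\text{or}\qquad b_0(\mu)(\{y\})=b_1(\mu)(\{y\}).
\]
For mutation matrices $q_0,q_1$ with bounded selection and no recombination, the condition is that for each $y$, either $q_1(x,y)\geq1$ for all $x\neq y$, or $q_0(x,y)=q_1(x,y)$ for all $x\neq y$.
\end{corollary}

\begin{proof}
A selection term affects neither the condition nor the conclusion. If the condition holds, then $\tau=\infty$ $\bP_1$-a.s.\ by \eqref{eq:polar}. Suppose it fails at $(y,\mu)$. For a suitable $\eta$ and any $n$, \eqref{eq:bad} holds with $i=1$ and $B=\{y\}$ throughout a neighbourhood of $\mu$. The process reaches this neighbourhood with positive probability by the support theorem, so Step~2 gives $\bP_1(\tau<\infty)>0$.

For mutation matrices, $b_i(\mu)(\{y\})=\sum_{x\neq y}\mu(\{x\})q_i(x,y)$ on the face $\{\mu(\{y\})=0\}$. Two such linear functions either coincide or differ on a dense subset of the face, and the second statement follows.
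\end{proof}

\section{A closer look at the hypotheses}\label{sec:sharp}
One might hope that \eqref{eq:S} holds for every mutation operator, at least when the two operators differ by a bounded one, so that $\tau$ is still defined by \eqref{eq:tau}. It does not. Our counterexample uses Kolmogorov's chain with an instantaneous state \citep[see][]{KR56}. For a Feller generator $A$, the neutral process is defined by \eqref{eq:MP} with $\frac12\langle g,b(\mu)\rangle$ replaced by $\langle Ag,\mu\rangle$, for $g$ in the domain of $A$.

\begin{proposition}\label{prop:counter}
There are a compact space $E$, a Feller generator $A$, and $\nu,\mu_0\in\cP(E)$ with the following property. Let $\bP_0$ be the neutral law with mutation operator $A$, and let $\bP_1$ have additional parent-independent mutation with measure $\nu$, so that $\Delta(\mu)=\nu-\mu$. Then $S=0<\tau$ almost surely under both laws.
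\end{proposition}

\begin{proof}
Let $E=\{1,2,\dots\}\cup\{\infty\}$ be the one-point compactification. Put $c_n=8^n$, $\nu(\{n\})=2^{-n}$, $\mu_0(\{n\})=8^{-n}$ and $\mu_0(\{\infty\})=6/7$. Define
\[
Ag(n)=\tfrac12c_n[g(\infty)-g(n)],\qquad Ag(\infty)=\sum_n[g(n)-g(\infty)],
\]
for those $g\in C(E)$ for which the series converges absolutely and $Ag\in C(E)$. For bounded $k$ and $\lambda>0$, put $d_n=(\lambda+c_n/2)^{-1}$. The equation $\lambda g-Ag=k$ has the unique solution
\[
\lambda g(\infty)=\frac{k(\infty)+\sum_nd_nk(n)}{1+\sum_nd_n},\qquad g(n)=g(\infty)+d_n[k(n)-\lambda g(\infty)].
\]
If $k\in C(E)$ then $g$ is in the domain of $A$, and $\lambda g\to k$ uniformly as $\lambda\to\infty$. Since $A$ satisfies the positive maximum principle, it is a Feller generator. The map $k\mapsto g$ preserves bounded pointwise limits, so the martingale problem extends to $g=\bI_{\{n\}}$. Thus under $\bP_i$ the frequency $X^n_t=\mu_t(\{n\})$ satisfies \eqref{eq:X} with
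\[
\beta^n_t=2\mu_t(\{\infty\})-c_nX^n_t+i\,(2^{-n}-X^n_t)\leq3-c_nX^n_t.
\]

We first show that $\tau>0$. The drift of $(X^n)^2$ is at most $X^n(4-c_nX^n)\leq4/c_n$. So $(X^n_t)^2+4(1-t)/c_n$ is a non-negative supermartingale on $[0,1]$, and
\[
\bP_i\Big(\sup_{t\leq1}X^n_t\geq2^{-n}\Big)\leq5\cdot2^{-n}.
\]
Hence $\sum_nX^n$ a.s.\ converges uniformly on $[0,1]$, and $\mu_t(\{\infty\})$ is continuous there. It therefore stays above $1/2$ until some stopping time $R\in(0,1]$. Before $R$, the drift of $\log X^n$ is $(\beta^n-1+X^n)/(2X^n)\geq-c_n/2$. So $-\log X^n_t-c_nt/2$ is a local supermartingale which is bounded below, and it cannot tend to $+\infty$. Thus every $X^n$ is positive on $[0,R)$, and $\tau\geq R>0$.

Next we show that $S=0$. The bound on $\beta^n$ gives $\bE_iX^n_t\leq3\cdot8^{-n}$. By the Cauchy--Schwarz inequality, for each $t>0$,
\[
H^n_t:=\int_0^t\frac{(2^{-n}-X^n_u)^2}{X^n_u+8^{-n}}\dd u\geq\frac{4^{-n}t^2}{\int_0^t(X^n_u+8^{-n})\dd u}-t\longrightarrow\infty
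\]
in probability under both laws. Now apply the singularity argument of Appendix~\ref{app:test} to the integrands $\bI_{\{n\}}(2^{-n}-X^n)/(X^n+8^{-n})$. It gives $\bP_0^t\perp\bP_1^t$ for every $t>0$, so $S=0$.
\end{proof}

\begin{remark}
Some regularity is needed in (B) as well. Let $E=\{1,2\}$, write $x=\mu(\{1\})$, and start from $x=0$. For $\gamma\in(0,1/2)$ put $\kappa=1-2\gamma$, and take
\[
b_0(\mu)(\{1\})=\kappa(1-x),\qquad b_1(\mu)(\{1\})=(\kappa+x^\gamma)(1-x).
\]
Then $\Delta(\mu)\ll\mu$ for every $\mu$, so $\tau=\infty$. But $h(\mu)=x^{-\kappa}(1-x)$ for $x>0$, and $H_t=\infty$ $\bP_0$-a.s.\ for all $t>0$ by \citet[Cor.~5.2]{Jen24}. The singularity argument of Appendix~\ref{app:test} gives $S=0$. So Lipschitz continuity cannot be weakened to H\"older continuity of any order below $1/2$. We have not settled the orders in $[1/2,1)$.
\end{remark}

\appendix
\section*{Appendix}

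\section{The integral test}\label{app:test}
\begin{proof}[Proof of Proposition~\ref{prop:test}]
Put $\eps_m=1/(m|\cQ_m|)$ and
\[
\varphi_m(\mu)=\sum_{B\in\cQ_m}\frac{\Delta(\mu)(B)}{\mu(B)+\eps_m}\bI_B,\qquad h_m(\mu)=\langle\varphi_m(\mu),\Delta(\mu)\rangle,\qquad H^m_t=\int_0^th_m(\mu_u)\dd u.
\]
Then $\langle\varphi_m^2,\mu\rangle\leq h_m\leq h$. For $k\leq m$, the Cauchy--Schwarz inequality gives
\[
h_m(\mu)\geq\sum_{B\in\cQ_k}\frac{\Delta(\mu)(B)^2}{\mu(B)+1/m}.
\]
So $h_m\to h$. By Fatou's lemma, $H^m_t\to H_t$ and $H^m_m\to H_\infty$.

Let $M^0$ be defined by \eqref{eq:MP} with $b=b_0$. Each $M^0(\bI_B)$ is a continuous semimartingale under both laws, so there is a common version of
\[
N^m_t=\sum_{B\in\cQ_m}\int_0^t\frac{\Delta(\mu_u)(B)}{\mu_u(B)+\eps_m}\dd M^0_u(\bI_B).
\]
The process $N^m$ is a $\bP_0$-martingale, and $N^m-\frac12H^m$ is a $\bP_1$-martingale. In each case the quadratic variation is at most $H^m$.

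\medskip\noindent\emph{Singularity.}
Let $U$ be a continuous martingale with $U_0=0$ and $[U]\leq H^m$. The supermartingales $\exp(\pm U/4-[U]/32)$ show that
\[
\bP\big(|U_t|\geq H^m_t/4,\ H^m_t\geq L\big)\leq2e^{-L/32}.
\]
With $G_m=\{N^m_t\geq H^m_t/4\}$, it follows that
\[
\bP_0(G_m\cap\{H_t=\infty\})\to0,\qquad\bP_1(G_m^c\cap\{H_t=\infty\})\to0.
\]
Hence $\bP_0^t\perp\bP_1^t$ on $\{H_t=\infty\}$. The same holds for $t=\infty$, on using $N^m_m$ and $H^m_m$. This part of the proof does not use uniqueness for the martingale problem.

\medskip\noindent\emph{Equivalence.}
Let $\zeta_n=\inf\{t:\:H_t>n\}$. Since $H$ is left-continuous, $H_{\zeta_n}\leq n$. If $h(\mu)<\infty$ and $\varphi=\dd\Delta(\mu)/\dd\mu$, then
\[
\langle\varphi,\mu\rangle=0,\qquad\langle(\varphi_m-\varphi)^2,\mu\rangle\leq h(\mu)-h_m(\mu).
\]
By Doob's inequality and dominated convergence, $N^m$ converges uniformly on $[0,\zeta_n]$ in probability under both laws. The limit defines $N$. Stopped at $\zeta_n$, it is a $\bP_0$-martingale with
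\[
[N]=H,\qquad[N,M^0(g)]=\int_0^\cdot\langle g,\Delta(\mu_u)\rangle\dd u.
\]
By Novikov's criterion and Girsanov's theorem, $\mathbb{Q}=\exp(\frac12N_{\zeta_n}-\frac18H_{\zeta_n})\cdot\bP_0$ is a probability measure under which the path solves the martingale problem for $b_1$ up to time $\zeta_n$.

Draw a path from $\mathbb{Q}$. If $\zeta_n<\infty$, replace the part after $\zeta_n$ by a conditionally independent path with law $\bP_{1,\mu_{\zeta_n}}$ \citep[cf.][Sec.~6.1]{SV79}. The result solves the martingale problem for $b_1$, so its law is $\bP_1$.

Let $T<\infty$ and $A\in\cF_T$ with $A\subseteq\{T<\zeta_n\}$. A path in $A$ is unchanged on an interval extending beyond $T$, so it still belongs to $A$ after the replacement. Therefore $\bE_0[Z_T\bI_A]=\mathbb{Q}(A)\leq\bP_1(A)$. Exchanging the two laws replaces $N$ by $\frac12H-N$, and hence $Z$ by $1/Z$, which gives the reverse inequality. Letting $n\to\infty$ proves \eqref{eq:RND}, and shows that $\bP_0^T\sim\bP_1^T$ on $\{T<\zeta\}$. The same argument for $A\subseteq\{\zeta_n=\infty\}$ shows that $\bP_0\sim\bP_1$ on $\{H_\infty<\infty\}$.

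\medskip\noindent\emph{Identification of $S$.}
Let $S^*=\zeta$ if $H_\infty=\infty$, and $S^*=\delta$ otherwise. Let $T$ be rational or infinite. On each of the events $\{H_T=\infty,\ T<S\}$ and $\{S\leq T<S^*\}$, the measures $\bP_0^T$ and $\bP_1^T$ are both equivalent and singular. So these events are null for both laws. Their union over $T$ contains $\{S\neq S^*\}$.
\end{proof}

\section{Regularity of the drifts}\label{app:reg}
\begin{proof}[Proof of Lemma~\ref{lem:reg}]
In case (B), let $w(\mu)$ be counting measure on $E$. The functions $c$ are Lipschitz and the process has bounded coefficients. So (a) is immediate, (b) follows from Doob's inequality, and (c) follows from Kolmogorov's criterion.

In case (A), each $c$ can be written as
\[
c(\mu)(B)=\iint k(x,y,B)\mu(\dd x)\mu(\dd y)
\]
for a signed kernel $k$ which is symmetric in $(x,y)$ and has bounded total variation. Choose one symmetric positive kernel $\bar k$ of bounded mass which dominates the four kernels $|k|$. In particular $\bar k(x,y,\cdot)\geq\frac12(\delta_x+\delta_y)$. Put $w(\mu)=\iint\bar k(x,y,\cdot)\mu(\dd x)\mu(\dd y)$, so that $w(\mu)\geq\mu$.

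For a bounded symmetric Borel function $F$ on $E^2$, the process $\langle F,\mu_t\otimes\mu_t\rangle$ is an a.s.\ continuous semimartingale. Its drift and its rate of quadratic variation at the state $\mu$ are, respectively,
\begin{equation}\label{eq:quad}
\langle F,b_i(\mu)\otimes\mu\rangle+\int F(x,x)\mu(\dd x)-\langle F,\mu\otimes\mu\rangle
\qquad\text{and}\qquad
4\Var_\mu\left(\int F(\cdot,y)\mu(\dd y)\right).
\end{equation}
For linear combinations of functions $g\otimes g$ with $g\in C(E)$, this is It\^o's formula. The statement is preserved under bounded pointwise limits: the processes converge pointwise, and by Doob's inequality their martingale parts a.s.\ converge locally uniformly along a subsequence. A monotone class argument therefore gives it for all $F$. Taking $F=k(\cdot,\cdot,B)$ and $F=\bar k(\cdot,\cdot,B)$ proves (a).

For these two choices of $F$, \eqref{eq:quad} shows that the rate of quadratic variation is at most $Cw(\mu)(B)$. It also shows that the absolute value of the drift is at most $\lambda_\mu(B)$, for a measure $\lambda_\mu$ of total mass at most $C$. Hence $\bE_{i,\mu}w(\mu_t)(B)\leq w(\mu)(B)+Ct$, and Doob's inequality gives (b).

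For (c), consider the vector $V^m_t=(c(\mu_t)(B))_{B\in\cQ_m}$ with the Euclidean norm. Summing the preceding bounds over $B\in\cQ_m$, we see that the norm of its drift and the trace of its rate of quadratic variation are at most $C$, independently of $m$. The Burkholder--Davis--Gundy inequality, whose constant does not depend on the dimension, gives
\[
\bE_{i,\mu}|V^m_t-V^m_u|^4\leq C|t-u|^2\qquad\text{for }|t-u|\leq1.
\]
Let $L_m$ be the H\"older seminorm of order $1/5$ of $V^m$ on $[0,T]$. Kolmogorov's criterion \citep[Thm.~I.2.1]{RY99} gives $\sup_m\bE_{i,\mu}L_m^4<\infty$. By Fatou's lemma, $L=\liminf_mL_m$ is a.s.\ finite. For any $y\in E$, the cells of $\cQ_m$ containing $y$ decrease to $\{y\}$. So for all $y$ and all $t,u\leq T$,
\[
|c(\mu_t)(\{y\})-c(\mu_u)(\{y\})|\leq\liminf_m|V^m_t-V^m_u|\leq L|t-u|^{1/5}.\qedhere
\]
\end{proof}

\end{document}
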